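\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Cor}[Theor]{Corollary}
\newtheorem{Def}[Theor]{Definition}
\newtheorem{Rem}[Theor]{Remark}
\newtheorem{Ex}[Theor]{Example}
\newtheorem{construction}[Theor]{Construction}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rem*}{Remark}
\newtheorem*{Conven}{Convention}
\newtheorem*{Conv}{Conventions}
\newtheorem*{notations}{Notations}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
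\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{\textbf{Equivariant Grothendieck-Riemann-Roch theorem beyond Hodge cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kondyrev and Prikhodko proved a Grothendieck-Riemann-Roch formula in Hodge cohomology for endomorphisms with nondegenerate fixed locus. For automorphisms of finite order Donovan had proved it in the Chow ring. We show that the formula always holds in the cohomology of K\"ahler differentials over $\Q$, and that it holds in the Chow ring for polarized endomorphisms. In general it is false in the Chow ring, already for a translation of an elliptic surface. Moreover, the first result is optimal for divisors and zero-cycles: every such class killed by the cycle class map over $\Q$ occurs as the difference of the two sides. In all codimensions, a relation on rational cycles modulo which the formula is valid must contain algebraic equivalence.
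\end{abstract}

\tableofcontents

\section{Introduction}
\begin{Conven}
The base field $k$ is algebraically closed of characteristic zero. For an abelian group $A$ we put $A_k:=A\otimes_{\mathbb Z}k$.
\end{Conven}

Let $X$ be a smooth proper $k$-scheme with an endomorphism $g$. Call the pair $(X,g)$ \textbf{nondegenerate} if the reduced fixed locus $j\colon X^g\to X$ is smooth and $1-g^*$ is invertible on its conormal bundle $\NN_g^\vee$. A \textbf{lax equivariant complex} is a perfect complex $E$ with a map $t\colon g^*E\to E$. Our starting point is the following

\begin{thm*}[Kondyrev-Prikhodko, {\cite[Theorem 7.2.13]{KP2}}]
Let $f\colon (X,g_X)\to (Y,g_Y)$ be an equivariant morphism of nondegenerate pairs and let $f^g$ be the induced map of fixed loci. Every lax equivariant complex $(E,t)$ on $X$ satisfies
\begin{equation}\label{GRR}
f^g_*\left(\ch(E,t)\frac{\td_{X^{g_X}}}{e_{g_X}}\right)=\ch(f_*(E,t))\frac{\td_{Y^{g_Y}}}{e_{g_Y}}
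\end{equation}
in the Hodge cohomology $\bigoplus_i H^i(Y^{g_Y},\Omega^i_{Y^{g_Y}/k})$.
\end{thm*}

Both sides of (\ref{GRR}) are classes of algebraic cycles. For automorphisms of finite order of projective varieties they agree in the Chow ring by a theorem of Donovan \cite{Don}, and the introduction of \cite{KP2} points out this gap between the two results. The purpose of the present paper is to find out how far (\ref{GRR}) can be lifted for a general endomorphism.

\begin{notations}
A perfect complex $V$ with an endomorphism on a proper scheme is a direct sum of generalized eigenobjects $V_\lambda$, $\lambda\in k$. The classes in (\ref{GRR}) come from the elements
$$\ch(E,t):=\sum_\lambda \lambda\ch\big((j^*E)_\lambda\big),\qquad e_g:=\sum_{i,\lambda}(-1)^i\lambda\ch\big((\Lambda^i\NN_g^\vee)_\lambda\big)$$
of $\CH^*(X^g)_k$. The \textbf{defect} $\delta_f(E,t)\in\CH^*(Y^{g_Y})_k$ is the left hand side of (\ref{GRR}) minus the right hand side, computed in the Chow ring. For a smooth proper $T$ we denote by
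$$\cl\colon \CH^*(T)_k\longrightarrow \bigoplus_i H^i(T,\Omega^i_{T/\Q})$$
the cycle class map to the \textbf{arithmetic Hodge cohomology}, in which differentials are taken over $\Q$.
\end{notations}

The first result strengthens the theorem above under the same hypotheses.

\begin{thm*}[Equivariant GRR over $\Q$, Theorem \ref{thmA}]
One always has $\cl(\delta_f(E,t))=0$.
\end{thm*}

For instance, let $Y^{g_Y}$ be a curve defined over $\Qb$ and let the defect be $\sum c_i[y_i]$. Hodge cohomology gives $\sum c_i=0$. Our theorem adds that $\sum c_i\,y_i^*\omega=0$ in $\Omega^1_{k/\Q}$ for all regular $1$-forms $\omega$ defined over $\Qb$. The second result extends Donovan's theorem.

\begin{thm*}[Equivariant GRR in the Chow ring, Theorem \ref{thmB}]
Let $W:=f^{-1}(Y^{g_Y})_{\mathrm{red}}$.
\begin{enumerate}
\item If there are an ample line bundle $L$ on $W$ and an integer $q\ge1$ such that $g_X^*L$ is numerically equivalent to $L^{\otimes q}$, then (\ref{GRR}) holds in the Chow ring.
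\item If $W$ is projective of dimension at most $3$, then (\ref{GRR}) holds modulo algebraic equivalence.
\end{enumerate}
\end{thm*}

The first part applies if $g_X$ is a polarized endomorphism, if $g_X$ belongs to an algebraic group acting on a projective $X$, or if $f$ is finite and $Y$ is projective. One would like to remove its hypothesis altogether. Our main result says that this is impossible, and gives a converse to the first theorem.

\begin{thm*}[Converse theorem, Theorems \ref{thmC} and \ref{thmD}]
There is a smooth projective rational surface $S$ with an automorphism $g$ having twelve fixed points, all nondegenerate, with the following properties. Let $T$ be any smooth projective variety and let $p\colon (S\times T,g\times\Id)\to (T,\Id)$ be the projection.
\begin{enumerate}
\item An element $\alpha$ of $\CH^1(T)_k$ or of $\CH_0(T)_k$ has the form $\delta_p(E,t)$ if and only if $\cl(\alpha)=0$.
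\item Let $V\subset\CH^*(T)_\Q$ be a $\Q$-subspace such that (\ref{GRR}) holds for $p$ and all $(E,t)$ modulo $V\otimes_\Q k$. Then $V$ contains all algebraically trivial classes.
\end{enumerate}
\end{thm*}

So on a curve or a surface the defects form exactly the kernel of $\cl$. Formula (\ref{GRR}) fails in the Chow ring of every curve of positive genus, and one can take for $X$ an elliptic surface and for $E$ a line bundle (Remark \ref{surface}). For $k=\mathbb C$ the formula is universally valid in the Chow ring of $T$ only when this ring injects into cohomology (Corollary \ref{complex}).

\begin{rem*}
We do not determine the set of defects in intermediate codimensions. In particular, we do not know whether (\ref{GRR}) always holds modulo algebraic equivalence when $\dim W\ge 4$. See Remark \ref{open}.
\end{rem*}

Here is an outline of the proofs.

\paragraph{Positive part.}
By the classical Grothendieck-Riemann-Roch theorem the defect comes from a $K$-theory class which involves no Todd classes. Its image in Hochschild homology over $\Q$ vanishes by functoriality of traces and localization (Section \ref{sect:arith}). For the result in the Chow ring we reduce to sheaves on invariant subvarieties. Such a subvariety is either contracted by $f$ or carries an action of an algebraic group containing $g$ (Section \ref{sect:pol}).

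\paragraph{Converse part.}
The surface $S$ is a rational elliptic surface and $g$ is a translation. The defects over a curve $C$ are explicit sums over the twelve singular fibers. Solving a functional equation, we deduce that the residue divisors of certain forms $z\,dh/(h(h-1))$ are defects as well (Section \ref{sect:ell}). We then show that a linear form on $\Pic(C)_k$ which kills these divisors comes from a derivation of $k(C)$ over $\Q$, and hence factors through $\cl$. For zero-cycles the derivations attached to all curves in $T$ are assembled into a map $\Omega^n_{T/\Q}\to\Omega^n_{T/k}$ (Section \ref{sect:conv}).

\subsection*{Relation to previous work}

When $Y$ is a point, (\ref{GRR}) goes back to Toledo and Tong \cite{TT}. Donovan's theorem was extended to singular varieties by Baum, Fulton and Quart \cite{BFQ} and to actions of diagonalizable groups by Thomason \cite{Tho}; see \cite{FT} for a recent account. All results in the Chow ring or in $K$-theory that we know of concern such group actions, and we are not aware of an earlier counterexample for other endomorphisms. Thomason's localization theorem is an essential input in Section \ref{sect:pol}.

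The proof of Theorem \ref{thmA} uses the trace formalism of \cite{KP1} and the localization argument of \cite{KP2}, with $\Q$ as the base field. The idea of comparing a sheaf with one pushed forward from the fixed locus is also taken from \cite{KP2}. Cycle classes in the cohomology of differentials over $\Q$ are studied in \cite{EP} and \cite{GG}.

The description of defects as the kernel of $\cl$ is analogous to the description of Dehn invariants of polyhedra as the kernel of a map to $\Omega^1_{\mathbb R/\Q}$. The cocycle in the proof of Proposition \ref{derivation} is modeled on those of Jessen, Karpf and Thorup \cite{JKT} and of Cathelineau \cite{Cat}. The use of difference operators in Lemma \ref{linear} is a standard device in the theory of functional equations, see \cite{Sze}.

\begin{Conv}\ \\
1) Pullbacks and pushforwards are derived unless stated otherwise. Varieties are integral, and points are closed points.\\
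2) We also view a lax equivariant structure as a map $E\to g_*E$. For a coherent sheaf this is the same as a map to the underived pushforward.\\
3) For a nondegenerate pair the fixed subscheme of $g$ is equal to $X^g$. Indeed, its ideal $\mathcal J$ and the ideal $\II$ of $X^g$ satisfy $\mathcal J+\II^2=\II$, so they coincide by Nakayama's lemma.
\end{Conv}

\section{The defect}
In this section we express the defect in $K$-theory and reduce its study to the case of a projection $X\times T\to T$.

\subsection{Traces with values in $K$-theory}
\begin{Def}
Let $T$ be smooth and proper and let $V$ be a perfect complex on $T$ with an endomorphism $\phi$. As $\End(V)$ is finite dimensional, we have $V=\bigoplus V_\lambda$ with $\phi-\lambda$ nilpotent on $V_\lambda$. Put
$$\tau(V,\phi):=\sum_\lambda[V_\lambda]\otimes\lambda\quad\in\quad K_0(T)_k.$$
\end{Def}

The class $\tau$ is multiplicative under tensor products and commutes with $k$-linear exact functors. It equals the alternating sum of the classes of the cohomology sheaves, so it is additive for endomorphisms of exact triangles. Every element of $K_0(T)_k$ has the form $\tau(V,\phi)$.

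\begin{Def}
For a nondegenerate pair $(X,g)$ put $\epsilon_g:=\sum_i(-1)^i\tau(\Lambda^i\NN_g^\vee,\Lambda^ig^*)$. Its rank is $\det(1-g^*)$, so it is invertible in $K_0(X^g)_k$. Put
$$\Lef(E,t):=\epsilon_g^{-1}\,\tau(j^*(E,t)),\qquad \kappa_f(E,t):=f^g_*\Lef(E,t)-\Lef(f_*(E,t)).$$
\end{Def}

The classical Grothendieck-Riemann-Roch theorem for $f^g$ (see \cite[Sections 15.2 and 18.3]{Ful}) gives
\begin{equation}\label{KvsCH}
\delta_f(E,t)=\ch(\kappa_f(E,t))\td_{Y^{g_Y}}.
\end{equation}
Both $\kappa_f$ and $\delta_f$ are additive in equivariant exact triangles, are homogeneous of degree one in $t$, and vanish when $t$ is nilpotent. Since $g^*$ is right exact, $t$ preserves the canonical filtration of $E$. So the defect of $E$ is the alternating sum of the defects of its cohomology sheaves.

\begin{Lemma}\label{self}
For every $(V,\phi)$ on $X^g$ we have $\Lef(j_*(V,\phi))=\tau(V,\phi)$. Consequently $\kappa_f(j_*(V,\phi))=0$.
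\begin{proof}
By additivity we may assume that $V$ is a sheaf. Filtering $V_\lambda$ by the kernels of the powers of $\phi-\lambda$, we may assume that $\phi$ is a scalar, and then that $V$ is locally free. In this case $\mathcal H^{-i}(j^*j_*V)=V\otimes\Lambda^i\NN_g^\vee$ with the endomorphism $\phi\otimes\Lambda^ig^*$. The second claim follows by applying the first one on both $X$ and $Y$.
\end{proof}
\end{Lemma}

\subsection{Constant families}
Let $(X,g)$ be nondegenerate and let $T$ be smooth and proper. We write $g$ also for the endomorphism $g\times\Id$ of $X\times T$. Let $p\colon X\times T\to T$ be the projection and let $\DD_X(T)\subset\CH^*(T)_k$ be the set of all defects $\delta_p(E,t)$. By additivity and homogeneity it is a $k$-subspace.

\begin{Lemma}\label{corr}
Every correspondence $\Gamma\in\CH^*(T\times T')_k$ maps $\DD_X(T)$ to $\DD_X(T')$.
\begin{proof}
Let $\Phi$ be the integral transform with a perfect kernel $\mathcal K$ on $T\times T'$. By flat base change and the projection formula, $\Id_X\times\Phi$ commutes with pullbacks, pushforwards and tensor products along the first factor. Hence $\kappa_p((\Id_X\times\Phi)(E,t))=\Phi(\kappa_p(E,t))$. By (\ref{KvsCH}) and Grothendieck-Riemann-Roch this proves the claim for $\Gamma=\ch(\mathcal K)\td_{T'}$, and such classes span $\CH^*(T\times T')_k$.
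\end{proof}
\end{Lemma}

\begin{Lemma}\label{graph}
Let $f\colon (X,g_X)\to(Y,g_Y)$ be an equivariant morphism of nondegenerate pairs with graph $\iota\colon X\to X\times Y$. Put $T:=Y^{g_Y}$ and let $(E',t')$ be the restriction of $\iota_*(E,t)$ to $X\times T$. Then $E'$ is supported on $\iota(f^{-1}(T))$ and
$$\kappa_p(E',t')=\epsilon_{g_Y}\,\kappa_f(E,t).$$
\begin{proof}
Base change gives an equivariant isomorphism $p_*E'\simeq j_Y^*f_*E$, so $\tau(p_*E')=\epsilon_{g_Y}\Lef(f_*E)$. The graph is transversal to $X^{g_X}\times Y$. Hence the restriction of $\iota_*E$ to $X^{g_X}\times Y$ is $(\Id\times j_Y)_*\iota^g_*j_X^*E$, where $\iota^g$ is the graph of $f^g$. Lemma \ref{self} for the pair $(X^{g_X}\times Y,\Id\times g_Y)$ now gives
$$\tau\big(E'|_{X^{g_X}\times T}\big)=\epsilon_{g_Y}\cdot\iota^g_*\tau(j_X^*E).$$
It remains to divide by $\epsilon_{g_X}$ and to push forward to $T$.
\end{proof}
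\end{Lemma}

\section{Arithmetic Hodge cohomology}\label{sect:arith}
In this section $k$-schemes are regarded as schemes over $\Q$. We first recall the facts about cycle classes and traces that we need, and then prove that $\cl$ kills every defect.

\subsection{Reminder on cycle classes and traces}
A smooth proper $k$-scheme $T$ is a filtered limit of smooth $\Q$-schemes with affine transition maps. The map $\cl$ is the $k$-linear extension of the colimit of their Hodge cycle class maps. It is a graded ring homomorphism compatible with pullbacks, and it lifts the cycle class in Hodge cohomology over $k$. If $s_1,\dots,s_n$ are local parameters at a point $y$, then $\cl([y])$ is, up to a sign depending only on $n$, the image of the generalized fraction
\begin{equation}\label{point}
\left[\begin{matrix}d_\Q s_1\wedge\dots\wedge d_\Q s_n\\ s_1,\dots,s_n\end{matrix}\right]\in H^n_y(T,\Omega^n_{T/\Q}).
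\end{equation}

Let $X$ be a quasi-compact separated $\Q$-scheme with an endomorphism $g$. Denote by $\Fix(X,g)$ the derived intersection of the graph of $g$ with the diagonal in $X\times_\Q X$, and put $\HH(X,g):=\pi_0\Gamma(\Fix(X,g),\OO)$. A lax equivariant structure $t$ on $E$ induces an endomorphism of the pullback of $E$ to $\Fix(X,g)$. We denote its trace by $[E,t]\in\HH(X,g)$. This class is additive in fiber sequences, is multiplicative, and commutes with pullbacks.

\begin{Prop}[{\cite[Propositions 1.2.11 and 2.2.3]{KP1}, \cite[Section 2.1]{KP2}}]\label{traces}
The group $\HH(X,g)$ is $\pi_0$ of the trace of the endofunctor $g_*$ of the $\Q$-linear category $\QCoh(X)$. The class $[E,t]$ is the image of $1$ under the morphism of traces induced by $(E,t)$. Morphisms of traces are compatible with composition. In particular, if $f$ is equivariant and $f_*$ preserves perfect complexes, then $[f_*(E,t)]$ depends only on $[E,t]$.
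\end{Prop}

Finiteness over the base field enters these results only through the K\"unneth formula and the self-duality of $\QCoh(X)$. Both hold for all quasi-compact separated schemes by \cite{BFN}.

\begin{Lemma}\label{chern}
Let $T$ be smooth and proper over $k$. Under the Hochschild-Kostant-Rosenberg isomorphism $\HH(T,\Id)\simeq\bigoplus_iH^i(T,\Omega^i_{T/\Q})$ we have $[V,\phi]=\cl(\ch(\tau(V,\phi)))$.
\begin{proof}
As in Lemma \ref{self} we may assume that $V$ is locally free and $\phi$ is a scalar, hence that $\phi=\Id$. Both sides are multiplicative and commute with pullbacks. If a morphism $\nu\colon T'\to T$ of smooth proper $k$-schemes satisfies $\nu_*\OO_{T'}=\OO_T$, then $\nu_*\nu^*\simeq\Id$, so $\nu^*$ is injective on Hochschild homology. By Chow's lemma, resolution of singularities and the splitting principle we may therefore assume that $V$ is a very ample line bundle. It is then pulled back from $\PP^N_\Q$, where the claim is \cite[Proposition 2.4.9]{KP2}.
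\end{proof}
\end{Lemma}

The same argument over $k$ shows that our classes $\ch(E,t)$ and $e_g$ lift those of \cite{KP2}.

\subsection{Equivariant GRR theorem over $\Q$}
The following lemma is the version over $\Q$ of \cite[Theorem 7.2.2]{KP2}, and it has the same proof.

\begin{Lemma}\label{loc}
For a nondegenerate pair $(X,g)$ the map $j^*\colon\HH(X,g)\to\HH(X^g,\Id)$ is an isomorphism.
\begin{proof}
The map $\Fix(X^g,\Id)\to\Fix(X,g)$ is the identity of $X^g$ on classical truncations. The restrictions to $X^g$ of the two cotangent complexes over $\Q$ are the cones of $1-g^*$ on $\Omega^1_{X^g/\Q}$ and on $j^*\Omega^1_{X/\Q}$ respectively. The kernel of the surjection $j^*\Omega^1_{X/\Q}\to\Omega^1_{X^g/\Q}$ is $\NN_g^\vee$, on which $1-g^*$ is invertible. So the relative cotangent complex vanishes on $X^g$. Being connective, it vanishes. Hence the map is an equivalence by \cite[Corollary 7.4.3.4]{HA}.
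\end{proof}
\end{Lemma}

\begin{Theor}\label{thmA}
For every equivariant morphism $f$ of nondegenerate pairs and every $(E,t)$ we have $\cl(\delta_f(E,t))=0$.
\begin{proof}
Choose $(V,\phi)$ on $X^{g_X}$ with $\tau(V,\phi)=\Lef(E,t)$, and put $(E',t'):=j_{X*}(V,\phi)$. By Lemma \ref{self} we have $\Lef(E',t')=\Lef(E,t)$ and $\kappa_f(E',t')=0$. Thus
$$\epsilon_{g_Y}\,\kappa_f(E,t)=\tau(j_Y^*f_*(E',t'))-\tau(j_Y^*f_*(E,t)).$$
Lemmas \ref{chern} and \ref{loc} give $[E',t']=[E,t]$. Hence $[f_*(E',t')]=[f_*(E,t)]$ by Proposition \ref{traces}. Restricting to $Y^{g_Y}$ and using Lemma \ref{chern} again, we see that $\cl\circ\ch$ kills the right hand side above. Since $\epsilon_{g_Y}$ is invertible, the theorem follows from (\ref{KvsCH}).
\end{proof}
\end{Theor}

\section{Polarized endomorphisms}\label{sect:pol}
In this section we prove the positive results in the Chow ring. We work with a projection $p\colon X\times T\to T$, where $(X,g)$ is nondegenerate, and return to general morphisms in Theorem \ref{thmB}.

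\subsection{D\'evissage}
\begin{Lemma}\label{dev}
Let $W\subset X\times T$ be a reduced closed subscheme with $g(W)\subset W$, and let $(E,t)$ be supported on $W$. Then $\kappa_p(E,t)$ is a linear combination of classes $\kappa_p(E',t')$, where each $E'$ is a coherent $\OO_Z$-module for a closed subvariety $Z\subset W$ with $g(Z)=Z$.
\begin{proof}
We use noetherian induction on $W$. Passing to cohomology sheaves and filtering by the powers of the ideal $\II_W$, we may assume that $E$ is an $\OO_W$-module. The map $t$ vanishes on $\II_{g(W)}E$, so we are done by induction if $g(W)\ne W$.

If $g(W)=W$, then $g$ permutes the irreducible components $Z_i$ of $W$. The map $E\to\bigoplus_iE/\II_{Z_i}E$ is equivariant. Its kernel and cokernel are supported on the smaller invariant subset $\bigcup_{i\ne i'}Z_i\cap Z_{i'}$. Its target is a direct sum over the cycles of the permutation. Let $(E',t')$ be the summand attached to a cycle of length $m>1$, and let $\zeta$ be a primitive $m$-th root of unity. Scaling the consecutive components by consecutive powers of $\zeta$ gives an isomorphism $(E',t')\simeq(E',\zeta t')$. Hence $\kappa_p(E',t')=0$, and only the cycles of length one remain.
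\end{proof}
\end{Lemma}

\subsection{Equivariant GRR theorem in the Chow ring}
We write $G_0^G(Z)$ for the Grothendieck group of $G$-equivariant coherent sheaves on $Z$. Recall the following

\begin{Theor}[{Thomason, \cite[Th\'eor\`eme 2.1]{Tho}}]\label{thomason}
Let a diagonalizable group $D$ act on a projective $k$-scheme $Z$, and let $a\in D(k)$ generate a dense subgroup. Then $G_0^D(Z^D)\to G_0^D(Z)$ becomes an isomorphism after inverting the elements of the representation ring of $D$ that do not vanish at $a$.
\end{Theor}

\begin{Prop}\label{vanish}
Let $Z\subset X\times T$ be a closed subvariety with $g(Z)=Z$, and let $(E,t)$ be a lax equivariant coherent $\OO_Z$-module. Then $\kappa_p(E,t)=0$ in each of the following cases:
\begin{enumerate}
\item $p(Z)$ is a point;
\item $g$ fixes the numerical class of an ample line bundle $L$ on $Z$.
\end{enumerate}
\begin{proof}
In the first case $\kappa_p(E,t)$ is the pushforward of the corresponding class for the projection $X\times p(Z)\to p(Z)$. That class vanishes by Theorem \ref{thmA}.

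In the second case $g|_Z$ is finite. Euler characteristics of twists depend only on numerical classes, so a coherent sheaf $M$ on $Z$ has the same Hilbert polynomial as $g_*M$. Hence every injection $M\to g_*M$ is an isomorphism. Taking $M=\OO_Z$, we see that $g|_Z$ is an automorphism. After dividing $E$ by the kernel of a large power of $t$, we may also assume that $t$ is an isomorphism.

Consider the pairs $(a,u)$, where $a$ is an automorphism of $Z$ over $T$ fixing the numerical class of $L$, and $u\colon a^*E\to E$ is an isomorphism. They form an algebraic group. Indeed, the graphs of all such $a$ have the same Hilbert polynomial, and isomorphisms between flat families of coherent sheaves on $Z$ are represented by a scheme of finite type. Let $G$ be the closure of the subgroup generated by $\gamma:=(g,t)$. It is commutative, it acts on $Z$ over $T$, and $E$ is $G$-equivariant. Put $Z^g:=Z\cap(X^g\times T)$.

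\smallskip
\textit{Suppose that $Z^g$ is not empty.} Then $G$ fixes a point of $Z$, and the image of $G$ in $\Aut(Z)$ acts faithfully on a sufficiently large infinitesimal neighborhood of it. The kernel of $G\to\Aut(Z)$ lies in $\Aut(E)$. So $G$ is affine, and $G=D\times U$ with $D$ diagonalizable and $U$ a vector group.

We claim that $Z^D=Z^g$ as sets. Clearly $Z^g\subset Z^D$. Let $(R,\mathfrak m)$ be the local ring of $Z^D$ at a point of $Z^g$, and let $I\subset R$ be the ideal of $Z^D\cap(X^g\times T)$. The space $I/\mathfrak mI$ is a quotient of a fiber of $\NN_g^\vee$, so $1-g^*$ is invertible on it. But $g$ acts on $Z^D$ through $U$, so $g^*$ is unipotent on $I/\mathfrak mI$. Hence $I=0$ and $Z^g$ is open in $Z^D$. The complement is proper, is stable under $U$, and has no $U$-fixed points. It is empty by Borel's fixed point theorem.

The action of $\gamma$ makes every $G$-equivariant sheaf lax equivariant, so $\kappa_p$ defines a homomorphism $G_0^G(Z)\to K_0(T)_k$. Twisting by a character $\chi$ multiplies it by $\chi(\gamma)$. It vanishes on sheaves supported on $Z^g$, by filtering and applying Lemma \ref{self}. Restriction identifies $G_0^G$ with $G_0^D$ by homotopy invariance (see \cite[5.2.18]{CG}). So the homomorphism is zero by Theorem \ref{thomason}.

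\smallskip
\textit{Suppose that $Z^g$ is empty.} We have to show that the function $c(a):=\tau(p_*E,a)$ on $G(k)$ vanishes at $\gamma$. The cohomology sheaves of $p_*E$ split into generalized eigensheaves indexed by characters of $G$. So $c$ is a finite sum of characters with coefficients in $K_0(T)$. In particular, it is a regular function on $G/U$, where $U$ is the largest vector subgroup of $G$.

Let $G'\subset G$ be the set of elements without fixed points on $Z$. It is open and contains $\gamma$. It is stable under translation by $U$, since $U$ has a fixed point on every nonempty $Z^a$. By Theorem \ref{thomason} for cyclic groups, $c$ vanishes at the torsion points of $G'$. The identity component of $G/U$ is a semi-abelian variety, so torsion points are dense in $G/U$. They lift to torsion points of $G$ because $U$ is divisible. Thus $c$ vanishes on $G'$.
\end{proof}
\end{Prop}

\begin{Theor}\label{thmB}
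Let $f\colon(X,g_X)\to(Y,g_Y)$ be an equivariant morphism of nondegenerate pairs, and let $W:=f^{-1}(Y^{g_Y})_{\mathrm{red}}$.
\begin{enumerate}
\item If $g_X^*L$ is numerically equivalent to $L^{\otimes q}$ for an ample line bundle $L$ on $W$ and an integer $q\ge1$, then $\delta_f(E,t)=0$ for all $(E,t)$.
\item If $W$ is projective and $\dim W\le3$, then $\delta_f(E,t)$ is a $k$-linear combination of algebraically trivial classes.
\end{enumerate}
\begin{proof}
Put $T:=Y^{g_Y}$ and embed $W$ in $X\times T$ by the graph. By Lemmas \ref{graph} and \ref{dev} it is enough to prove both claims for $\delta_p(E,t)$, where $E$ is a sheaf on a subvariety $Z\subset W$ with $g(Z)=Z$.

1. For $q=1$ we apply the second case of Proposition \ref{vanish}. Let $q>1$. The degree of $g|_Z$ is $q^{\dim Z}$. Computing it on the generic fiber of $Z\to p(Z)$ gives $q^{\dim Z-\dim p(Z)}$. So $p(Z)$ is a point, and the first case applies.

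2. We use induction on $\dim Z$. If $Z\to p(Z)$ is generically finite, then $g|_Z$ has finite order. It therefore fixes an ample class, and the defect vanishes. Otherwise $\dim p(Z)\le2$. Let $\nu\colon T'\to p(Z)$ be a projective resolution and let $E'$ be the underived pullback of $E$ to $X\times T'$. The cone of the equivariant map $E\to(\Id\times\nu)_*E'$ is supported on an invariant closed subset of $Z$ of smaller dimension, so it is covered by Lemma \ref{dev} and induction. The defect of $(\Id\times\nu)_*E'$ is the pushforward of the defect of $E'$. The latter vanishes in Hodge cohomology by Theorem \ref{thmA}. As $\dim T'\le2$, it is a combination of algebraically trivial classes.
\end{proof}
\end{Theor}

\section{Translations of an elliptic surface}\label{sect:ell}
In this section we construct nonzero defects. This is done in two steps:
\begin{itemize}
\item We attach a lax equivariant sheaf on $S\times C$ to a map $h\colon C\to\PP^1$ and a section of $h^*\OO(1)$. Its defect involves twelve nonzero vectors which depend only on $S$.
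\item We eliminate these vectors by varying $h$ under the action of $\GL_2(k)$.
\end{itemize}
From now on $C$ denotes a smooth projective connected curve.

\subsection{Computing the defect}
\begin{construction}
Let $\pi\colon S\to\PP^1$ be the elliptic surface obtained by blowing up the nine base points of a general pencil of plane cubics. All its fibers are integral. There are twelve singular fibers, over points $a_1,\dots,a_{12}$, and each has a single node $x_i$. Let $\Sigma_0,\Sigma_1,\Sigma_2$ be three of the exceptional curves. They are disjoint sections of self-intersection $-1$. Take $\Sigma_0$ as the zero section and let $g$ be the translation by $\Sigma_1$. It is an automorphism of $S$ because $\pi$ is relatively minimal. Put $M:=\OO_S(\Sigma_2-\Sigma_0)$.
\end{construction}

\begin{Lemma}\label{S}
The pair $(S,g)$ is nondegenerate and $S^g=\{x_1,\dots,x_{12}\}$. Moreover, $\pi_*M=0$ and $g^*M\simeq M\otimes\pi^*\OO(-1)$.
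\begin{proof}
On the smooth locus of each fiber $g$ is the translation by a nonzero element, since $\Sigma_1\cap\Sigma_0=\emptyset$. So the fixed points are the nodes. On the normalization of the fiber over $a_i$ the map $g$ is the multiplication by some $\alpha_i\in k^\times\setminus\{1\}$. The tangent lines of the two branches span the tangent space at $x_i$, so the eigenvalues of $g$ there are $\alpha_i^{\pm1}$.

The restriction of $M$ to any fiber is a nontrivial line bundle of degree zero on an integral curve of arithmetic genus one. It has no cohomology, so $\pi_*M=0$. The bundle $g^*M\otimes M^{-1}$ is trivial on the generic fiber, hence has the form $\pi^*\OO(m)$. Restricting to $\Sigma_0$ gives $m=M\cdot\Sigma_1-M\cdot\Sigma_0=-1$.
\end{proof}
\end{Lemma}

We view $\OO(-1)$ as the tautological subbundle of $k^2\otimes\OO_{\PP^1}$. Let $h\colon C\to\PP^1$ be nonconstant, with ramification indices $m_y$, and let $z\in H^0(C,h^*\OO(1))$. Define $\Psi_{h,z}\colon k^2\to\Pic(C)_k$ by $\Psi_{h,z}(0)=0$ and
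$$\Psi_{h,z}(v):=\sum_{h(y)=[v]}m_y\,\langle z(y),v\rangle\,[y].$$
Note that $\Psi_{h,z}(cv)=c\,\Psi_{h,z}(v)$ for $c\in k$.

\begin{Prop}\label{twelve}
There are pairwise non-proportional nonzero vectors $v_1,\dots,v_{12}\in k^2$ with $\sum v_i=0$ such that $\sum_i\Psi_{h,z}(v_i)\in\DD_S(C)$ for all $C$, $h$ and $z$.
\begin{proof}
Fix an isomorphism $g^*M\simeq M\otimes\pi^*\OO(-1)$. Its fiber at the fixed point $x_i$ is given by a nonzero vector $w_i$ in the line $a_i\subset k^2$. Put
$$v_i:=\frac{w_i}{(1-\alpha_i)(1-\alpha_i^{-1})}.$$
Let $E$ be the pullback of $M$ to the Cartier divisor $Z:=S\times_{\PP^1}C$ in $S\times C$. Since $\pi^*\OO(-1)=h^*\OO(-1)$ on $Z$, we can define
$$t\colon g^*E\simeq E\otimes h^*\OO(-1)\xrightarrow{\ z\ }E.$$
By flat base change $p_*E=h^*\pi_*M=0$. The derived restriction of $E$ to $\{x_i\}\times C$ is the structure sheaf of the divisor $h^*a_i$, and $t$ acts on it as multiplication by $\langle z,w_i\rangle$. On this component $\epsilon_g$ is the scalar $(1-\alpha_i)(1-\alpha_i^{-1})$. Therefore $\delta_p(E,t)=\sum_i\Psi_{h,z}(v_i)$.

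For $h=\Id_{\PP^1}$ this class has degree $\langle z,\sum v_i\rangle$. The degree vanishes for every $z$ by Theorem \ref{thmA}, so $\sum v_i=0$.
\end{proof}
\end{Prop}

\subsection{Three-term classes}
Now regard $h$ as a rational function and $z$ as an element of $H^0(C,\OO(h^*\infty))\subset k(C)$. The residue divisor of the form $z\,dh/(h(h-1))$ is
$$R(h,z):=\sum_{h(y)=1}m_y\,z(y)[y]-\sum_{h(y)=0}m_y\,z(y)[y]-\sum_{h(y)=\infty}m_y\,(z/h)(y)[y]\quad\in\quad\Pic(C)_k.$$

\begin{Prop}\label{three}
For every nonconstant $h$ and every $z\in H^0(C,\OO(h^*\infty))$ we have $R(h,z)\in\DD_S(C)$.
\begin{proof}
The pair $(h,z)$ amounts to a line subbundle of $k^2\otimes\OO_C$ with a linear form on it. Transporting it by $A^{-1}$ for $A\in\GL_2(k)$ gives a pair $(h',z')$ with $\Psi_{h',z'}=\Psi_{h,z}\circ A$. So by Proposition \ref{twelve} the span of the classes $\sum_i\Psi_{h,z}(Av_i)$ lies in $\DD_S(C)$. By Lemma \ref{linear} the map $\Psi_{h,z}$ is additive modulo this span. Finally,
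$$R(h,z)=\Psi_{h,z}(1,1)-\Psi_{h,z}(0,1)-\Psi_{h,z}(1,0).$$
\end{proof}
\end{Prop}

\begin{Ex}
Let $C$ be the elliptic curve $v^2+v=u^3-u$. The point $P=(0,0)$ has infinite order, with $2P=(1,0)$ and $3P=(-1,-1)$. For $h=-v$ and $z=u$ we get
$$R(h,z)=[-2P]-[3P]-[2P]+[-3P]=10\,([0]-[P])\ne0.$$
So (\ref{GRR}) fails in the Chow ring for the projection $S\times C\to C$.
\end{Ex}

\begin{Rem}\label{surface}
The classes $\sum_i\Psi_{h,z}(v_i)$ are also defects of line bundles on surfaces. Let $X$ be the minimal resolution of $Z=S\times_{\PP^1}C$. Its fiber over $y\in h^{-1}(a_i)$ is a cycle of $m_y$ rational curves, and $g$ acts on each of them as multiplication by $\alpha_i$. So there are $m_y$ fixed points over $y$, all with eigenvalues $\alpha_i^{\pm1}$. The singularities of $Z$ are rational, so the pullback of $M$ to $X$ has zero pushforward to $C$. The computation of Proposition \ref{twelve} therefore gives the same defect for $X\to C$. If $C$ has positive genus, then some $R(h,z)$ is nonzero by Lemma \ref{rational} below, and hence one of these defects is nonzero.
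\end{Rem}

\section{The converse theorem}\label{sect:conv}
In this section we determine the linear forms that vanish on the three-term classes, first on a curve and then on zero-cycles in any dimension. We write $d$ for the differential over $k$ and $\omega$ for the sheaf of top degree forms over $k$. For a function field $K$ we denote by $\omega_K$ the space of rational top degree forms.

\subsection{Derivations on curves}
\begin{Def}
A $k$-linear form $\ell\colon\Pic(C)_k\to k$ is \textbf{admissible} if it vanishes on all classes $R(h,z)$. We write $\ell(y)$ for $\ell([y])$.
\end{Def}

\begin{Prop}\label{derivation}
Let $\ell$ be admissible and let $K:=k(C)$. There is a $\Q$-linear derivation $\partial\colon K\to\omega_K$ such that for every $h\in K^\times$ the form $\partial h/h$ has at most simple poles, with residue $\ell(y)\ord_y(h)$ at each point $y$.
\begin{proof}
Put $H:=H^0(C,\omega)$. Forms with at most simple poles surject onto divisors of degree zero with coefficients in $k$, and the kernel is $H$. Choose a linear splitting. Since $\sum_y\ell(y)\ord_y(h)=0$, we obtain a homomorphism $\rho\colon K^\times/k^\times\to\omega_K$ such that $\rho(h)$ has the required poles and residues. The map $h\mapsto h\rho(h)$ satisfies the Leibniz rule. We will make it additive by subtracting from $\rho$ a homomorphism $K^\times\to H$.

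\smallskip
\textit{Step 1.} We claim that for nonconstant $h$
\begin{equation}\label{steinberg}
h\rho(h)+(1-h)\rho(1-h)\in hH+(1-h)H.
\end{equation}
We look for a rational section $\mu$ of $\omega(-h^*\infty)$ which has at most simple poles, all of them over $0,1,\infty$, such that
$$\res_y\mu=m_y\ell(y)\ \text{ if }h(y)=0,\qquad \res_y\mu=-m_y\ell(y)\ \text{ if }h(y)=1,\qquad \res_y(h\mu)=m_y\ell(y)\ \text{ if }h(y)=\infty.$$
By Serre duality it exists if and only if these principal parts satisfy $\sum_y\res_y(z\mu)=0$ for all $z\in H^0(C,\OO(h^*\infty))$. This sum is $-\ell(R(h,z))=0$. Comparing poles, we get $\rho(h)\in(1-h)\mu+H$ and $\rho(1-h)\in-h\mu+H$, which gives (\ref{steinberg}).

\smallskip
\textit{Step 2.} For $a,b,a+b\in K^\times$ put
$$\sigma(a,b):=a\rho(a)+b\rho(b)-(a+b)\rho(a+b).$$
This expression is symmetric and satisfies $\sigma(ca,cb)=c\,\sigma(a,b)$ for $c\in K^\times$. So (\ref{steinberg}) gives $\sigma(a,b)\in aH+bH$. It also satisfies
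\begin{equation}\label{cocycle}
\sigma(a,b)+\sigma(a+b,c)=\sigma(b,c)+\sigma(a,b+c).
\end{equation}
Call a $k$-linearly independent family $(a_i)$ in $K$ \textbf{free} if the sum $\sum a_iH\subset\omega_K$ is direct. This depends only on the span of the family and is unchanged by scaling with an element of $K^\times$. Fix a point $o\in C$ and an integer $N\ge1$ larger than the order at $o$ of every nonzero form in $H$. A family is free if its orders at $o$ pairwise differ by at least $N$.

If $(1,h)$ is free, let $\beta(h)\in H$ be the coefficient of $h$ in $\sigma(h,1-h)\in hH\oplus(1-h)H$. By symmetry and homogeneity, every free pair satisfies
\begin{equation}\label{beta}
\sigma(a,b)=a\,\beta\Big(\frac a{a+b}\Big)+b\,\beta\Big(\frac b{a+b}\Big).
\end{equation}
Suppose that $(1,h,hh')$ is free. Apply (\ref{cocycle}) to the free triple $(a,b,c)=(hh',h-hh',1-h)$ and compare the components in $aH$. This gives
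\begin{equation}\label{mult}
\beta(h')+\beta(h)=\beta(hh').
\end{equation}
In particular, $\beta$ is a homomorphism on the semigroup $\{h\in K^\times:\ord_oh\ge N\}$. This semigroup generates $K^\times$, so the restriction of $\beta$ to it extends to a homomorphism $\widetilde\beta\colon K^\times\to H$. If $(1,h)$ is free, then $(1,h,hh')$ is free for $\ord_oh'\gg0$, and (\ref{mult}) shows that $\beta(h)=\widetilde\beta(h)$.

\smallskip
\textit{Step 3.} Put $\partial h:=h(\rho(h)-\widetilde\beta(h))$ and $\partial0:=0$. This map satisfies the Leibniz rule, and by (\ref{beta}) it is additive on free pairs. Given arbitrary $a,b\in K$, choose $c$ with a pole of very large order at $o$. Then
$$\partial(a+b)+\partial c=\partial(a+b+c)=\partial a+\partial(b+c)=\partial a+\partial b+\partial c,$$
so $\partial$ is additive.
\end{proof}
\end{Prop}

Note that $\partial h$ is regular wherever $h$ is. Also $\partial$ kills $\Qb$, so applying the proposition to $h-h(y)$ we get
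\begin{equation}\label{value}
\frac{\partial h}{dh}(y)=\ell(y)\qquad\text{if $h$ is regular and \'etale at $y$ and $h(y)\in\Qb$.}
\end{equation}

\subsection{Zero-cycles and divisors}
\begin{Prop}\label{zero}
Let $T$ be a smooth projective variety of dimension $n\ge1$. Let $\ell\colon\CH_0(T)_k\to k$ be a linear form such that $\ell\circ\nu_*$ is admissible for every $\nu\colon C\to T$. Then $\ell$ factors through $\cl$.
\begin{proof}
Put $K:=k(T)$. For each smooth locally closed curve $B\subset T$ fix a derivation $\partial_B$ given by Proposition \ref{derivation} on the smooth compactifications of its components. For a tuple $h=(h_1,\dots,h_n)\in K^n$ write $dh:=dh_1\wedge\dots\wedge dh_n$. If $dh\ne0$, let $T_h$ be the set of points at which $h$ is regular, is \'etale, and takes a value in $\Q^n$. This set is Zariski dense.

\smallskip
\textit{Step 1. If $dh\ne0$, there is a unique $r_h\in K$ which agrees with $\ell$ on $T_h$ outside a proper closed subset.}

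Choose a basis $(w_b)$ of $K$ over $k(h)$ consisting of roots of monic polynomials over $k[h]$. Let $N$ bound the degrees of their coefficients. Choose nonempty affine open subsets $U\subset T$ and $V\subset\mathbb A^n$ such that $h\colon U\to V$ is finite \'etale and the $w_b$ form a basis of $\OO(U)$ over $\OO(V)$. For $a\in V\cap\Q^n$ put
$$\psi_b(a):=\sum_{y\in U,\ h(y)=a}\ell(y)w_b(y).$$
Take a line through such a point parallel to the $i$-th axis, and let $B\subset U$ be its preimage. By (\ref{value}), at the rational points of this line in $V$ the form $\psi_b\,da_i$ agrees with the trace of $w_b\,\partial_Bh_i$ under $h_i$. On the compactification of $B$ the form $w_b\,\partial_Bh_i$ has poles bounded by $(N+2)\,h_i^*\infty$. So its trace is a section of $\omega_{\PP^1}((N+2)\infty)$, and $\psi_b$ is a polynomial of degree at most $N$ on the line. By Lemma \ref{interp} the function $\psi_b$ is the restriction of a polynomial $P_b$.

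Define $r_h\in\OO(U)$ by the equations $\Tr_{K/k(h)}(r_hw_b)=P_b(h)$. For every $a\in V\cap\Q^n$ the matrix $(w_b(y))$, where $y$ runs over the fiber of $U\to V$ at $a$, is invertible. Hence $r_h=\ell$ on $T_h\cap U$.

\smallskip
\textit{Step 2. There is a $K$-linear map $\Theta\colon\Omega^n_{K/\Q}\to\omega_K$ which sends $d_\Q h_1\wedge\dots\wedge d_\Q h_n$ to $r_h\,dh$ whenever $dh\ne0$.}

Write $\Theta(h):=r_h\,dh$. Fix $h'=(h_2,\dots,h_n)$ with $dh'\ne0$. For $a\in\Q^{n-1}$ let $B_a$ be the fiber of $h'$ over $a$ inside the open set where $h'$ is regular and smooth. We identify $\omega_{B_a}$ with $\omega_T|_{B_a}$ by means of $\wedge\,dh'$. Below, ``general $a$'' refers to a nonempty Zariski open subset of $\Q^{n-1}$.

Consider the set of $u\in K$ for which there is a form $\Theta_{h'}(u)\in\omega_K$ restricting to $\partial_{B_a}u$ for general $a$. Such a form is unique by density. So this set is a subring, and $\Theta_{h'}$ is a derivation on it. Suppose that $du\wedge dh'\ne0$. For general $a$ the functions $r_{(u,h')}$ and $\partial_{B_a}u/du$ both agree with $\ell$ at almost all points of $B_a$ where $u$ is rational, hence they coincide on $B_a$. Thus $u$ lies in our subring and
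\begin{equation}\label{restr}
\Theta_{h'}(u)=\Theta(u,h').
\end{equation}
The subring contains the complement of a proper subspace of $K$, so it equals $K$.

Let $F\subset K$ be a finite dimensional $\Q$-subspace containing a transcendence basis over $k$. The map $\Theta$ is defined on the nonempty Zariski open subset $\{dh\ne0\}$ of $F^n$. It is alternating, and by (\ref{restr}) it is the restriction of a linear map in each variable. By Lemma \ref{interp} it extends uniquely to a polynomial map on $F^n$, which is multilinear and alternating by density. Varying $F$, we obtain a multilinear alternating map $\Theta\colon K^n\to\omega_K$. By additivity (\ref{restr}) now holds for all $u$. So $\Theta(-,h')$ satisfies the Leibniz rule when $dh'\ne0$, and by density for all $h'$. An alternating multiderivation is the same as a linear map out of $\Omega^n_{K/\Q}$.

\smallskip
\textit{Step 3. The map $\Theta$ sends $\Omega^n_{T/\Q}$ to $\omega_T$.}

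It is enough to show that $\Theta(h)$ is regular along a prime divisor $D$ if all $h_i$ are. By multilinearity and density we may assume that $dh$ does not vanish along $D$, and that $h_2,\dots,h_n$ are algebraically independent on $D$. Then the curves $B_a$ with $a$ general meet $D$ in a dense subset. At a general point of this subset the restriction $r_h|_{B_a}=\partial_{B_a}h_1/dh_1$ is regular. So $r_h$ has no pole along $D$.

\smallskip
\textit{Step 4.} We obtain a linear form $H^n(T,\Omega^n_{T/\Q})\to H^n(T,\omega_T)\simeq k$, where the isomorphism sends the class of a point to $1$. By (\ref{point}) it maps $\cl([y])$ to $r_s(y)$, where $s$ is a system of local parameters at $y$. It remains to check that $r_s(y)=\ell(y)$.

Let $U$ be the open set where $s$ is regular and \'etale. The function $r_s$ is regular on $U$ and agrees with $\ell$ on $T_s\setminus D$ for a proper closed subset $D\subset U$. Choose a line through $0\in\mathbb A^n$, defined over $\Q$, which is not contained in the closure of $s(D)$. Let $u$ be a rational linear coordinate on this line, and let $B\subset U$ be the component through $y$ of its preimage. The functions $r_s|_B$ and $\partial_Bu/du$ agree at infinitely many points, so they are equal. Evaluating at $y$ and using (\ref{value}) finishes the proof.
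\end{proof}
\end{Prop}

\begin{Theor}\label{thmC}
Let $T$ be a smooth projective variety and let $\alpha$ lie in $\CH_0(T)_k$ or in $\CH^1(T)_k$. Then $\alpha\in\DD_S(T)$ if and only if $\cl(\alpha)=0$.
\begin{proof}
One implication is Theorem \ref{thmA}. Suppose that $\cl(\alpha)=0$; we may assume that $\dim T\ge1$. By Proposition \ref{three} and Lemma \ref{corr}, every linear form on $\CH_0(T)_k$ which kills $\DD_S(T)\cap\CH_0(T)_k$ satisfies the hypothesis of Proposition \ref{zero}. So it kills the zero-cycles in the kernel of $\cl$. This proves the claim for zero-cycles, and in particular for curves.

Let $\alpha\in\CH^1(T)_k$. Since $\mathrm{NS}(T)_k$ injects into $H^1(T,\Omega^1_{T/k})$, we have $\alpha\in\Pic^0(T)_k$. Let $\nu\colon C\to T$ be a smooth complete intersection of ample divisors. The map $\nu^*\colon\Pic^0(T)\to\Pic^0(C)$ has finite kernel. So there is a homomorphism of abelian varieties in the other direction whose composite with $\nu^*$ is multiplication by some $m>0$. It is induced by a divisor $\Gamma$ on $C\times T$. As $\cl(\nu^*\alpha)=0$, we have $\nu^*\alpha\in\DD_S(C)$. Hence $m\alpha=\Gamma_*\nu^*\alpha\in\DD_S(T)$ by Lemma \ref{corr}.
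\end{proof}
\end{Theor}

\begin{Cor}
If $\dim T\le2$, then $\DD_S(T)=\ker(\cl)$. If $k=\Qb$, then for every smooth projective $T$ all algebraically trivial classes lie in $\DD_S(T)$.
\begin{proof}
The first claim holds because $\cl$ is graded and injective in degree zero. For $k=\Qb$ the map $\cl$ kills $\Pic^0(C)$, and the second claim follows from Lemma \ref{corr}.
\end{proof}
\end{Cor}

\subsection{Algebraic equivalence}
Over a larger field an algebraically trivial class need not be a defect, by Theorem \ref{thmA}. The next lemma shows that this distinction disappears for relations with rational coefficients.

\begin{Lemma}\label{rational}
Let $\ell$ be an admissible form such that $\ell(y)\in\Q$ for all $y\in C$. Then $\ell(y)$ does not depend on $y$.
\begin{proof}
Given two points, choose a function $h$ with simple zeros at both, and put $r:=\partial h/dh$. By (\ref{value}) it suffices to show that $r$ is constant. The same formula shows that $r$ takes rational values at almost all points of $h^{-1}(\Qb)$. So the closure of the image of $(h,r)$ in $\mathbb A^2$ has infinitely many $\Qb$-points, and hence is defined over $\Qb$. Almost all its $\Qb$-points come from $h^{-1}(\Qb)$ and have rational second coordinate. If $r$ were nonconstant, this coordinate would take almost all values in $\Qb$, a contradiction.
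\end{proof}
\end{Lemma}

\begin{Theor}\label{thmD}
Let $T$ be a smooth projective variety and let $V\subset\CH^*(T)_\Q$ be a $\Q$-subspace with $\DD_S(T)\subset V\otimes_\Q k$. Then $V$ contains all algebraically trivial classes.
\begin{proof}
Let $\lambda\colon\CH^*(T)_\Q\to\Q$ be a linear form vanishing on $V$, and let $\Gamma\in\CH^*(C\times T)$. By Proposition \ref{three} and Lemma \ref{corr}, the $k$-linear extension of $\lambda\circ\Gamma_*$ is admissible. So $\lambda(\Gamma_*([y]-[y']))=0$ by Lemma \ref{rational}. The classes $\Gamma_*([y]-[y'])$ generate the group of algebraically trivial classes.
\end{proof}
\end{Theor}

\begin{Cor}\label{complex}
Let $k=\mathbb C$ and let $T$ be a smooth projective variety. The following conditions are equivalent:
\begin{enumerate}
\item Formula (\ref{GRR}) holds in $\CH^*(T)_{\mathbb C}$ for all morphisms of nondegenerate pairs $(X,g)\to(T,\Id)$ and all $(E,t)$.
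\item The cycle class map $\CH^*(T)_\Q\to H^*(T(\mathbb C),\Q)$ is injective.
\end{enumerate}
\begin{proof}
Under the second condition $\CH^*(T)_{\mathbb C}$ injects into Hodge cohomology, so all defects vanish. Under the first condition Theorem \ref{thmD} shows that algebraically trivial classes vanish in $\CH^*(T)_\Q$. In particular, all Chow groups of $T$ are representable. By a theorem of Vial \cite{Via} the motive of such a variety is a direct summand of a sum of twisted motives of curves. Hence homological and algebraic equivalence coincide on $T$ with rational coefficients, and the second condition follows.
\end{proof}
\end{Cor}

\begin{Rem}\label{open}
By Theorems \ref{thmA} and \ref{thmD}, the finest relation on rational cycles modulo which (\ref{GRR}) always holds lies between algebraic and homological equivalence. It is therefore algebraic equivalence for divisors and zero-cycles. We do not know the answer in the other codimensions. A test case is an abelian scheme $f\colon X\to T$ with a group endomorphism $g$ such that $1-g$ is an isogeny. Let $\mathcal H$ be its first relative de Rham cohomology. For $E=\OO_X$ the class $\kappa_f$ is a unit times
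$$[f_*\OO_{X^g}]-\sum_i(-1)^i\tau(\Lambda^i\mathcal H,\Lambda^ig^*).$$
So in this case (\ref{GRR}) is a relation among the Chern classes of the eigenbundles of $\mathcal H$. These classes are the subject of conjectures of Maillot and R\"ossler \cite{MR}.
\end{Rem}

\appendix
\section{Appendix: polynomial functions}
We prove here the two elementary lemmas used in Sections \ref{sect:ell} and \ref{sect:conv}. In both of them $W$ is a $k$-vector space.

\subsection{A functional equation}
\begin{Lemma}\label{linear}
Let $v_1,\dots,v_m\in k^2$, $m\ge3$, be pairwise non-proportional nonzero vectors with sum zero. Let $\psi\colon k^2\to W$ satisfy $\psi(cv)=c\,\psi(v)$ for all $c\in k$, and $\sum_i\psi(Av_i)=0$ for all $A\in\GL_2(k)$. Then $\psi$ is additive.
\begin{proof}
The relation also holds for singular $A$, because $\psi$ is linear on lines through the origin and $\sum v_i=0$. Fix $u\in k^2$. For $i\ge2$ let $A_i$ be the matrix with $A_iv_i=0$ and $A_iv_1=u$. Regard the relation as an identity in $A$, and apply the difference operators with steps $A_2,\dots,A_m$. The $i$-th operator kills the $i$-th term. What remains says that the $(m-1)$-st difference of $\psi$ with step $u$ vanishes identically.

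Since $u$ is arbitrary, for any $u,v$ the functions $P(x):=\psi(v+xu)$ and $Q(x):=\psi(u+xv)$ are polynomial on each $\frac1N\mathbb Z$, hence on $\Q$. For $x\ne0$ we have $P(x)=xQ(1/x)$. This forces $P(x)=P(0)+xQ(0)$. Taking $x=1$ gives $\psi(v+u)=\psi(v)+\psi(u)$.
\end{proof}
\end{Lemma}

\subsection{Interpolation}
\begin{Lemma}\label{interp}
Let $U\subset\Q^m$ be a nonempty Zariski open subset. Let $\psi\colon U\to W$ be a function whose restriction to each line parallel to a coordinate axis is given by a polynomial of degree at most $N$. Then $\psi$ is the restriction of a polynomial.
\begin{proof}
For a grid $A=\prod A_i\subset U$ with $|A_i|=N+1$, let $P_A$ be the polynomial of degree at most $N$ in each variable which agrees with $\psi$ on $A$. Interpolating in one variable at a time, we get $\psi(a)=P_A(a)$ whenever $\prod(A_i\cup\{a_i\})\subset U$. For fixed $A$ this is a nonempty Zariski open condition on $a$, so $P_A$ does not depend on $A$. For fixed $a\in U$ the condition holds once each $A_i$ is close enough to $a_i$ in the real topology.
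\end{proof}
\end{Lemma}

\end{document}
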